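\documentclass[review]{elsarticle}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newproof{pf}{Proof}
\newdefinition{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{frontmatter}

\title{The Exact Order of Waste in Packing Unit Cubes into a Large Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In their 1975 paper \emph{On packing squares with equal squares}, Erd\H{o}s and Graham suggested that unit squares might be packed into a square of side length $x$ with a wasted area of only $O(x^{1/2})$, a saving of $x^{1/2}$ over the trivial packing. The best published bound is $O(x^{3/5})$. We prove that this square-root saving is attained, and is best possible, in every dimension $d\ge 3$. Unit cubes can be packed into a $d$-dimensional cube of side length $x$ with wasted volume $O(x^{d-3/2})$, and if the fractional part $\delta$ of $x$ is bounded away from $1$, the least waste has exact order $\min(\delta x^{d-1},x^{d-3/2})$. The dual problem has the same exponent: the least number of unit cubes that cover some cube of side length greater than the integer $n$ is $n^d+\Theta(n^{d-3/2})$.
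\end{abstract}

\end{frontmatter}

\section{Introduction}

In 1975, Erd\H{o}s and Graham \cite{EG} discovered that slightly tilted unit squares can fill a square of side length $x$ up to an area $O(x^{7/11})$, whereas the parallel packing generally wastes an area of order $x$. They suggested that the correct bound might be $O(x^{1/2})$. Roth and Vaughan \cite{RV} proved that the waste is at least of order $x^{1/2}$ when $x$ is half an odd integer. As in \cite{KS,WDL}, we speak of the Packing Waste Problem, and of the Covering Waste Problem for its dual \cite{Soi,KS}.

For both problems the upper bound was lowered to $O(x^{(3+\sqrt2)/7}\log x)$ by Chung and Graham \cite{CG09}, and to $O(x^{5/8})$ by Wang, Dong and Li \cite{WDL}. For packing, $O(x^{3/5})$ was stated in \cite{CG20}. After an error was found there, this bound was proved independently by Bui \cite{Bui} and McClenagan \cite{McC}.

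Both problems make sense in $\R^d$. Let $W_d(x)$ and $W'_d(x)$ be the least waste in packing and in covering a cube of side length $x$. The trivial bound is $O(x^{d-1})$, and products of the best planar packings with intervals lead to the exponent $d-7/5$. We know of no earlier work on the case $d\ge3$.

In this paper we determine the true order for every $d\ge3$, and it is the one that corresponds to the suggestion of Erd\H{o}s and Graham. Both functions are $O(x^{d-3/2})$ for all $x\ge1$. Moreover, if $\delta=x-\lfloor x\rfloor$ satisfies $0<\delta\le1-\eta$ for a fixed $\eta>0$, then
\begin{equation}\label{e:main}
W_d(x)\asymp\min\left(\delta x^{d-1},\,x^{d-3/2}\right),\qquad W'_d(x)\asymp x^{d-3/2},
\end{equation}
with constants depending only on $d$ and $\eta$. The lower bounds also hold for $d=2$. The construction needs a third dimension and does not improve the planar upper bound.

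The construction uses the tilted stacks of \cite{EG} and, like \cite{CG09,WDL}, an induction over a few basic shapes. The new point is that adjacent layers of different heights can all be filled using one and the same angle, so that the unfilled ends are again bounded by planes. The lower bound follows the principle of Roth and Vaughan that a change of direction between neighbouring pieces costs waste (see also \cite{Bui2}). For $d\ge3$ this principle is false as it stands, since layers of cubes can be twisted against each other at no cost. We replace it by a quantitative local version, for rotated cubes, of Keller's condition on cube tilings \cite{Kel}.

\section{Preliminary}

We write $|A|$ for the volume of $A$, or for its $(d-1)$-dimensional area when $A$ is given as a subset of a hyperplane. For a bounded region $A\subset\R^d$ put
\begin{align*}
W(A)&=|A|-(\text{largest number of non-overlapping unit cubes in }A),\\
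W'(A)&=(\text{least number of unit cubes covering }A)-|A|.
\end{align*}
The unit cubes may be rotated arbitrarily. Thus $W_d(x)=W([0,x]^d)$ and $W'_d(x)=W'([0,x]^d)$. Both $W$ and $W'$ are subadditive under dissection. For a positive integer $m$ we have $W(A\times[0,m])\le mW(A)$, and likewise for $W'$.

\subsection{A parallelogram of arbitrary height}

A strip is usually filled by adjusting the angle of the stacks to its width. Here we keep the angle fixed and adjust the length of the stacks.

\begin{lem}\label{l:par}
Let $0<\theta\le\pi/6$ and $\kappa=1-\cos\theta$. Suppose that $X$ and $X\cos\theta$ are positive integers. For real $H\ge1/\kappa+3$ let
$$
R^{\pm}(H)=\{(u,y)\in\R^2:\ 0\le y\le H,\ \ 0\le u-y\tan\theta\le X\pm\tan\theta\}.
$$
Then $W(R^+(H))$ and $W'(R^-(H))$ are at most $2(X+H)\tan\theta$.
\end{lem}

\begin{pf}
Upper signs refer to packing and lower signs to covering. The numbers $L\cos\theta\equiv-L\kappa \pmod 1$, for $L=1,\dots,\lceil1/\kappa\rceil$, divide $\R/\mathbb{Z}$ into arcs of length at most $\kappa$. So there are such an $L$ and an integer $m$ with
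\begin{equation}\label{e:Lm}
0\le\pm\bigl(H-m-(L\cos\theta\pm\sin\theta)\bigr)\le\kappa .
\end{equation}
The hypotheses give $0\le m\le H$.

For $t=0,\dots,m-1$, the part $t\le y\le t+1$ of $R^+(H)$ contains a horizontal row of $X$ unit squares, and the same part of $R^-(H)$ is covered by such a row. The remaining parallelogram has height $H-m$, and its slanted sides are at distance $X\cos\theta\pm\sin\theta$. Hence it contains, respectively is covered by, $X\cos\theta$ slanted lanes of width $1$ and height $H-m$. A lane contains a $1\times L$ stack if $L\cos\theta+\sin\theta\le H-m$, and is covered by one if $L\cos\theta-\sin\theta\ge H-m$. By \eqref{e:Lm} the relevant inequality holds.

We have used $X(m+L\cos\theta)$ squares. This number differs from $XH$ by at most $X(\sin\theta+\kappa)\le2X\tan\theta$, and $|R^\pm(H)|=XH\pm H\tan\theta$. \qed
\end{pf}

\subsection{Neighbouring cubes in an almost perfect tiling}

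The rest of this section is needed only for the lower bounds, which use it through Lemma~\ref{l:brick}.

\begin{lem}\label{l:ind}
Let $u_1,\dots,u_m$ be pairwise non-parallel unit vectors in a Euclidean space $V$. Let $I$ run over the index sets whose vectors are pairwise orthogonal. Then the functions $\prod_{k\in I}\one[u_k\cdot p>0]$ are linearly independent on $V\setminus\bigcup_ku_k^\perp$.
\end{lem}

\begin{pf}
We use induction on $\dim V$, the case $\dim V=0$ being trivial. Given a relation with coefficients $c_I$, take its jump across $u_k^\perp$ at generic points of this hyperplane. We get $\sum_{I\ni k}c_I\prod_{j\in I\setminus\{k\}}\one[u_j\cdot p>0]=0$ on $u_k^\perp$, and all the vectors $u_j$ occurring here lie in $u_k^\perp$. By induction $c_I=0$ whenever $k\in I$. This holds for every $k$, and then $c_\emptyset=0$ as well. \qed
\end{pf}

A \emph{corner} is an intersection of half-spaces with pairwise orthogonal normals. For an affine function $f$ put $\|f\|=|\nabla f|+|f(0)|$. Fix pairwise non-parallel unit vectors $u_1,\dots,u_m\in\R^d$ and a ball $B$ centred at $0$. We consider a sequence of finite families of corners, all labelled by the same set, whose members have the form
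$$
Q=\{p:\ s_{Q,k}f_{Q,k}(p)\ge0\ \text{ for all }k\in I(Q)\}.
$$
The sets $I(Q)\subset\{1,\dots,m\}$ and the signs $s_{Q,k}=\pm1$ are constant along the sequence. For each $Q$ the affine functions $f_{Q,k}$ have orthonormal gradients, and $f_{Q,k}(p)\to u_k\cdot p$. We suppress the index of the sequence. In Lemma~\ref{l:corner} and its proof, limits and the symbols $O$, $o$, $\asymp$ refer to this sequence.

We call $k$ the \emph{class} of $f_{Q,k}$ and of the corresponding condition. Two members $Q,Q'$ are \emph{opposed at $k$} if $k\in I(Q)\cap I(Q')$ and $s_{Q,k}=-s_{Q',k}$. Put
$$
\Delta_k(Q,Q')=\begin{cases}\|f_{Q,k}-f_{Q',k}\|&\text{if $Q,Q'$ are opposed at $k$,}\\ 1&\text{otherwise.}\end{cases}
$$
If $Q,Q'$ are opposed at $k$ and $p\in B$ satisfies the class $k$ conditions of both, then
\begin{equation}\label{e:thin}
|f_{Q,k}(p)|\le|f_{Q,k}(p)-f_{Q',k}(p)|=O(\Delta_k(Q,Q')).
\end{equation}

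\begin{lem}\label{l:corner}
Let
$$
\varepsilon=\int_B\Bigl|\sum_Q\one_Q-1\Bigr|,\qquad M=\max_{Q\ne Q'}\prod_{k=1}^m\Delta_k(Q,Q').
$$
If $\varepsilon\to0$, then $M=O(\varepsilon)$.
\end{lem}

For $\varepsilon=0$ the lemma says that any two members lie on opposite sides of a common facet hyperplane, which is the local form of Keller's condition. The proof encodes corners as subcubes of a Boolean cube. Such encodings are familiar for tilings by translates of a cube; see \cite{KP}.

\begin{pf}
Suppose not. Passing to a subsequence, we may assume that $M>0$ and $\varepsilon=o(M)$. We shall find a set of volume $\asymp M$ which is either covered twice or mostly uncovered.

1) \emph{A Boolean model.} Attach to each $f_{Q,k}$ a variable $\xi_{Q,k}\in\{0,1\}$ of class $k$. Let $\xi^*_{Q,k}$ be $\xi_{Q,k}$ if $s_{Q,k}=1$, and $1-\xi_{Q,k}$ otherwise. Put
$$
P=\sum_Q\prod_{k\in I(Q)}\xi^*_{Q,k}-1 .
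$$
A \emph{merging} identifies some variables within each class. After any merging, $P$ is multilinear, and the variables of each monomial belong to distinct classes with pairwise orthogonal vectors $u_k$. The assignments that \emph{satisfy} $Q$, meaning that all $\xi^*_{Q,k}=1$, form a subcube of density $2^{-|I(Q)|}$.

First merge every class into a single variable $\xi_k$. Since $\varepsilon\to0$, the resulting polynomial vanishes at $\xi_k=\one[u_k\cdot p>0]$ for almost all $p$. By Lemma~\ref{l:ind} it is zero. Thus any two members are opposed at some class, and $\sum_Q2^{-|I(Q)|}=1$. The latter shows that, after any merging, $P=0$ if and only if the subcubes of the members are pairwise disjoint.

2) \emph{Critical pairs.} We may assume that one fixed pair attains $M$ throughout the sequence. Let $J\ne\emptyset$ be the set of classes at which it is opposed, and let $r_k$, $k\in J$, be its values of $\Delta_k$. Then $r_k>0$, $r_k\to0$ and $\prod_{k\in J}r_k=M$, and the $u_k$, $k\in J$, are orthonormal. Let $V$ be their orthogonal complement.

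We may also assume that for any $f,f'$ of the same class $k\in J$, the function $(f-f')/r_k$ either tends to infinity in norm or converges. We call the finitely many limits so obtained \emph{limit functions}. For $k\in J$, merge the variables of $f$ and $f'$ when $(f-f')/r_k\to0$. For $k\notin J$, merge the whole class into one variable $\xi_k$. Denote the resulting polynomial by $\bar P$. From now on, variables and assignments refer to this merging.

If one assignment satisfies the class $k$ conditions (if any) of both $Q$ and $Q'$, then
\begin{equation}\label{e:comp}
\Delta_k(Q,Q')=1\quad(k\notin J),\qquad r_k=O(\Delta_k(Q,Q'))\quad(k\in J).
\end{equation}
Call two distinct members a \emph{critical pair} if some assignment satisfies both. By \eqref{e:comp} and the maximality of $M$, a critical pair has $\Delta_k\asymp r_k$ for every $k\in J$. In particular it is opposed at every $k\in J$.

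The pair attaining $M$ is critical, so $\bar P\ne0$. On the other hand, merging one class of $J$ completely makes the subcubes of every critical pair disjoint. By 1),
\begin{equation}\label{e:van}
\bar P\text{ becomes zero if all variables of any one class $k\in J$ are set equal.}
\end{equation}
Setting them equal to $0$, we see that every monomial of $\bar P$ contains a variable of each class of $J$. Hence a variable $\xi_k$ with $k\notin J$ can occur in $\bar P$ only if $u_k\in V$.

Apply Lemma~\ref{l:ind} in $V$ to a non-zero coefficient of $\bar P$, regarded as a polynomial in the variables of the classes in $J$. We obtain a point $q\in V$ interior to $B$ such that $\bar P$ remains non-zero after the substitution
\begin{equation}\label{e:adm}
\xi_k=\one[u_k\cdot q>0]\qquad(k\notin J).
\end{equation}
We choose $q$ generically in $V$, so that $u_k\cdot q\ne0$ whenever $u_k\in V$, and $\lambda(q)\ne0$ for every limit function $\lambda$ that is not identically zero on $V$. (If $V=\{0\}$, then $q=0$.)

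An assignment obeying \eqref{e:adm} is called \emph{admissible}. The mean of $\bar P$ over admissible assignments is its value when all remaining variables equal $1/2$, which is zero by \eqref{e:van}. So $\bar P$ is positive at some admissible assignment, and this assignment satisfies a critical pair.

3) \emph{Exchanging a critical pair.} Let the admissible assignment $\tau$ satisfy the critical pair $Q_0,Q_1$. We abbreviate $f_{Q_a,k}$, $s_{Q_a,k}$ to $f_{a,k}$, $s_{a,k}$. For $k\in J$ put
$$
\omega_k=s_{0,k}f_{0,k}+s_{1,k}f_{1,k}=\pm(f_{0,k}-f_{1,k}),\qquad\lambda_k=\lim\omega_k/r_k .
$$
Each $\lambda_k$ is a non-zero limit function.

Let $i,j\in J$ be distinct, and let $\mathcal S$ consist of the members whose conditions in all classes other than $i,j$ are satisfied by $\tau$. By \eqref{e:comp} and the definition of $M$, any two members of $\mathcal S$ have
\begin{equation}\label{e:ij}
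\Delta_i\Delta_j=O(r_ir_j).
\end{equation}
Merge class $i$ and class $j$ completely, and give the other variables their values in $\tau$. By \eqref{e:van}, the members of $\mathcal S$ partition $\{0,1\}^2$ into subcubes. Now $Q_0$ and $Q_1$ occupy two antipodal points. The other two points are not adjacent, so each is the whole subcube of a further member of $\mathcal S$. Name these members $Q_2,Q_3$, so that the point of $Q_2$ differs from that of $Q_0$ only in coordinate $i$. For two members at adjacent points, one factor on the left of \eqref{e:ij} equals $1$. Therefore
\begin{equation}\label{e:wheel}
\|f_{2,i}-f_{0,i}\|,\ \ \|f_{2,j}-f_{1,j}\|,\ \ \|f_{3,i}-f_{1,i}\|,\ \ \|f_{3,j}-f_{0,j}\|\ =\ O(r_ir_j).
\end{equation}
This has two consequences.

(a) \emph{$Q_2,Q_3$ is a critical pair, satisfied by an assignment that differs from $\tau$ only in classes $i$ and $j$. Its functions $\lambda_i,\lambda_j$ are the negatives of those of $Q_0,Q_1$.} Indeed, the two functions compared in each term of \eqref{e:wheel} carry opposite signs, so $s_{2,k}f_{2,k}+s_{3,k}f_{3,k}=-\omega_k+o(r_k)$ for $k=i,j$. In particular $Q_2$ and $Q_3$ have different variables in each of these two classes, and we can assign them as required.

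(b) \emph{$\lambda_i(q)\ne0$ for every $i\in J$.} Indeed, $\nabla f_{2,i}\cdot\nabla f_{2,j}=0$ and \eqref{e:wheel} give $\nabla f_{0,i}\cdot\nabla f_{1,j}=O(r_ir_j)$. Subtract $\nabla f_{1,i}\cdot\nabla f_{1,j}=0$ and divide by $r_i$. In the limit we get $\nabla\lambda_i\cdot u_j=0$, for every $j\in J\setminus\{i\}$. Also $\nabla\lambda_i\cdot u_i=0$, because the difference of the unit vectors $\nabla f_{0,i},\nabla f_{1,i}$ is orthogonal to their sum. So the non-zero affine function $\lambda_i$ has its gradient in $V$, and cannot vanish identically on $V$. The choice of $q$ gives (b). This argument includes the case $|J|=1$.

4) \emph{Removing all gaps but one.} Fix $i\in J$. We claim that some critical pair, satisfied by an admissible assignment, has $\lambda_j(q)>0$ for all $j\in J\setminus\{i\}$.

Treat these $j$ one at a time. If the current pair has $\lambda_j(q)<0$, replace the pair and $\tau$ according to (a). Now $\lambda_j(q)>0$. Write the class $j$ conditions of the current pair as $f^+\ge0$ and $f^-\le0$. Redefine $\tau$ on class $j$ by giving the variable of $f$ the value $1$ exactly when $(f-f^-)/r_j$ converges to a function that is positive at $q$. This respects the merging, and the pair is still satisfied.

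Later steps do not change $\tau$ on class $j$. Suppose that a later pair has class $j$ conditions $g^+\ge0$ and $g^-\le0$, so that their variables have values $1$ and $0$. Then $(g^+-f^-)/r_j$ has a limit that is positive at $q$. Since $\|g^+-g^-\|=O(r_j)$, the function $(g^--f^-)/r_j$ also has a limit, and this one is not positive at $q$. So the later pair again has $\lambda_j(q)>0$, and the claim follows.

5) \emph{The wasted region.} Let $Q_0,Q_1$ be the pair given by 4). If $a\in\{0,1\}$ and $k\in I(Q_a)\setminus J$, then $u_k\in V$, and admissibility gives $s_{a,k}u_k\cdot q>0$. Hence there are a ball $B'\subset B$ centred at $q$ and a constant $c>0$ such that the following holds on $B'$, far enough along the sequence. All conditions of $Q_0,Q_1$ in classes outside $J$ are satisfied, $\omega_j\ge cr_j$ for $j\in J\setminus\{i\}$, and $\pm\omega_i\ge cr_i$, where $\pm$ is the sign of $\lambda_i(q)$.

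The functions $y_k=s_{0,k}f_{0,k}$, $k\in J$, have orthonormal gradients, and $y_k(q)\to0$. The class $k$ conditions of $Q_0$ and $Q_1$ read $y_k\ge0$ and $y_k\le\omega_k$. The set
$$
Z=\{p\in B':\ 0<\pm y_i<cr_i,\ \ 0<y_j<cr_j\text{ for }j\in J\setminus\{i\}\}
$$
has volume $\asymp M$. If $\lambda_i(q)>0$, then $Z\subset Q_0\cap Q_1$, contrary to $\varepsilon=o(M)$.

If $\lambda_i(q)<0$, then $Z$ is disjoint from $Q_0$ and $Q_1$, but satisfies all their conditions outside class $i$. Let $Q$ be any other member. It cannot be opposed at $i$ to both $Q_0$ and $Q_1$; say it is not opposed at $i$ to $Q_a$. On $Q\cap Z$ we have $|f_{a,i}|=O(r_i)$, and by \eqref{e:thin} we have $|f_{a,k}|=O(\Delta_k(Q,Q_a))$ for each $k$ at which $Q,Q_a$ are opposed. These functions have orthonormal gradients, so
$$
|Q\cap Z|=O\Bigl(r_i\prod_k\Delta_k(Q,Q_a)\Bigr)=O(r_iM)=o(M).
$$
Thus all but $o(M)$ of $Z$ is uncovered, again contrary to $\varepsilon=o(M)$. \qed
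\end{pf}

A \emph{brick} is a congruent copy of a product of $d$ closed intervals, each of length at least $1$ and possibly unbounded. For a unit vector $\nu$ and a brick $Q'$, let $\rho(\nu,Q')$ be the least of $1$ and the numbers $|\nu+\nu'|$, where $\nu'$ runs over the outer unit normals of the facets of $Q'$.

\begin{lem}\label{l:brick}
Given $d$ and $N$, there are $c,C>0$ with the following property. Take any family of at most $N$ bricks, two different members $Q,Q'$, and a facet $F$ of $Q$ with outer unit normal $\nu$. Let
$$
A=\{p\in F\cap[-1,1]^d:\ p+t\nu\in Q'\text{ for some }|t|\le c\}.
$$
Then, with the sum taken over the family,
$$
\rho(\nu,Q')\,|A|\le C\int_{[-2,2]^d}\Bigl|\sum_{Q''}\one_{Q''}-1\Bigr| .
$$
\end{lem}

\begin{pf}
Otherwise there is a sequence of counterexamples with $c\to0$ and $C\to\infty$. Along it $\rho|A|>0$, and the integral is $o(\rho|A|)$; in particular the integral tends to $0$. Describe the bricks by their facet inequalities $f\ge0$ with $|\nabla f|=1$. After passing to a subsequence, the labels of all bricks and facets are fixed, and each $f$ either converges or has $f(0)\to\pm\infty$.

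Each $z\in[-1,1]^d$ is the centre of a closed ball $B\subset[-2,2]^d$ that meets only those limit hyperplanes which pass through $z$. Finitely many of the concentric balls $\frac12B$ of half the radius cover $[-1,1]^d$. Along a further subsequence, one of them contains a fixed proportion of $A$. Move its centre to $0$.

Far enough along the sequence, each brick either misses $B$ and can be dropped, or agrees in $B$ with the intersection of those of its half-spaces whose limit hyperplanes pass through $0$. This intersection is a corner, since parallel facets of a brick are at distance at least $1$. The bricks $Q,Q'$ are not dropped, and $F$ corresponds to a condition of $Q$, say of class $i$. So Lemma~\ref{l:corner} applies.

By definition $\rho\le\Delta_i(Q,Q')$. Let $k\ne i$ be a class at which $Q,Q'$ are opposed, and let $p\in A\cap\frac12B$, with $p+t\nu\in Q'$ and $|t|\le c$. Then $f_{Q,k}(p)=f_{Q,k}(p+t\nu)$, and this is $O(\Delta_k(Q,Q'))$ by \eqref{e:thin}. These functions $f_{Q,k}$ have orthonormal gradients parallel to $F$. Hence $|A|=O(\prod_{k\ne i}\Delta_k(Q,Q'))$, and $\rho|A|=O(M)=O(\varepsilon)$, a contradiction. \qed
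\end{pf}

\section{Packing Waste Problem}

We first prove the upper bound, in Theorem~\ref{t:up}, and then the lower bound, in Theorem~\ref{t:low}. The construction uses three types of shapes in $\R^3$, each taken up to congruence and each having a real \emph{size} $\ell\ge1100$. Throughout, $K=200^2$ and $h=\ell/K$.

\begin{description}
\item[Type 1 shape] A block $T_1$ is given by
$$
0\le p_i\le a_i+\sigma_ip_{\pi(i)}\qquad(i=1,2,3),
$$
where $\pi(i)\in\{1,2,3\}\setminus\{i\}$, $\ell\le a_i\le10\ell$ and $|\sigma_i|\le3\ell^{-1/2}$. By considering the largest coordinate, we see that $T_1\subset[0,11\ell]^3$.

\item[Type 2 shape] A slab $T_2$ is given, in coordinates $(u,v,y)$, by
$$
0\le u\le b',\qquad0\le v\le b,\qquad0\le y\le H(v).
$$
Here $b,b'\in[\ell/2,10\ell]$ are integers, and $H$ is an affine function with slope at most $3\ell^{-1/2}$ in absolute value and with $2h\le H\le4h$ on $[0,b]$.

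\item[Type 3 shape] A slanted slab $T_3$ is given by $0\le v\le b$ and $(u,y)\in R^+(H(v))$, with $b$ and $H$ as in Type 2. The parameters $X,\theta$ of $R^+$ do not depend on $v$. They satisfy $X\le10\ell$ and $1/h\le1-\cos\theta\le2/h$, and $X$ and $X\cos\theta$ are positive integers.
\end{description}

\begin{thm}\label{t:up}
\begin{enumerate}[(i)]
\item There is an absolute constant $C$ such that $W(T_1)\le C\ell^{3/2}$ for every block $T_1$ of size $\ell$.
\item For every $d\ge3$ there is a constant $C_d$ such that $W_d(x)\le C_dx^{d-3/2}$ for all $x\ge1$.
\end{enumerate}
\end{thm}

\begin{pf}
(i) Let $w(\ell)$ be the supremum of $W(T_1)$ over blocks of size $\ell$. Fix an absolute constant $\ell_1$ such that $h\ge1100$ and $33\ell^{1/2}\le h/2$ whenever $\ell\ge\ell_1$. For $\ell<\ell_1$ the function $w$ is bounded, since $T_1\subset[0,11\ell_1]^3$. Assume now that $\ell\ge\ell_1$.

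1) \emph{Packing a Type 3 shape.} We have $\sin\theta\le2h^{-1/2}$, and so $\tan\theta\le3h^{-1/2}$. Cut $T_3$ into the $b$ layers $t\le v\le t+1$. Let $H_t$ be the minimum of $H$ on $[t,t+1]$. The layer contains the right prism of thickness $1$ over $R^+(H_t)$, and exceeds it in volume by at most $3(X+1)\ell^{-1/2}$. Since $H_t\ge2h\ge1/(1-\cos\theta)+3$, Lemma~\ref{l:par} applies, and the layer wastes $O(\ell h^{-1/2})$. As $K$ is an absolute constant,
$$
W(T_3)=O(\ell^2h^{-1/2})=O(\ell^{3/2}).
$$

2) \emph{Dissecting a Type 2 shape.} Put $X=b'-\lceil6h\rceil$, so that $X\ge h$. Choose an integer $j\in[X/h,2X/h]$, and define the acute angle $\theta$ by $\cos\theta=1-j/X$. Note that $y\tan\theta\le12h^{1/2}\le h/2$ on $T_2$. The two planes
$$
u=3h+y\tan\theta,\qquad u=3h+(X+\tan\theta)+y\tan\theta
$$
therefore cut $T_2$ into a Type 3 shape and two bars. With $u'=u$ for one bar and $u'=b'-u$ for the other, each bar has the form
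$$
0\le v\le b,\qquad0\le y\le H(v),\qquad0\le u'\le a\pm y\tan\theta,
$$
where $2h\le a\le4h$. Divide $[0,b]$ into $\lfloor b/h\rfloor\le10K$ equal intervals, whose length lies in $[h,2h]$. This cuts the bar into blocks of size $h$, because both slopes are at most $3h^{-1/2}$ in absolute value. Hence
$$
W(T_2)\le O(\ell^{3/2})+20K\,w(h).
$$

3) \emph{Dissecting a Type 1 shape.} Choose integers $b_i$ with $3h\le a_i-b_i<3h+1$. Then $\ell/2\le b_i\le10\ell$. On $[0,11\ell]^3$ we have $|\sigma_ip_{\pi(i)}|\le33\ell^{1/2}\le h/2$, and therefore
$$
2h\le a_i+\sigma_ip_{\pi(i)}-b_i\le4h.
$$
The planes $p_i=b_i$ thus cut $T_1$ into eight parts, one for each $I\subset\{1,2,3\}$:
$$
b_i\le p_i\le a_i+\sigma_ip_{\pi(i)}\quad(i\in I),\qquad0\le p_i\le b_i\quad(i\notin I).
$$
The part with $I=\emptyset$ is a box with integer sides and has no waste. The three parts with $|I|=1$ are of Type 2. The three parts with $|I|=2$ are bars, and cutting their long side as in 2) divides each into at most $10K$ blocks of size $h$. The last part is itself a block of size $h$.

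From 1), 2), 3) we obtain, with an absolute constant $C'$,
$$
w(\ell)\le C'\ell^{3/2}+91K\,w(\ell/K)\qquad(\ell\ge\ell_1).
$$
Since $91K\cdot K^{-3/2}=91/200<1/2$, induction gives $w(\ell)\le C\ell^{3/2}$ for any $C\ge2C'$ that is large enough for the range $\ell<\ell_1$.

(ii) We may assume that $x$ is large. For $d=3$ the cube is a block of size $x$. For $d\ge4$ we use induction on $d$. Put $m=\lfloor x/2\rfloor$ and $y=x-m$, and split each side of the cube into lengths $m$ and $y$. Each of the $2^d$ parts is congruent to $[0,y]^j\times[0,m]^{d-j}$ for some $j$.

If $j\le3$, the part is the product of a block of size $m$ with $[0,m]^{d-3}$, and it wastes $O(x^{d-3/2})$ by (i). If $3<j<d$, it wastes at most $m^{d-j}W_j(y)=O(x^{d-3/2})$. So $W_d(x)\le O(x^{d-3/2})+W_d(y)$ with $y\le2x/3$, and iteration gives (ii). \qed
\end{pf}

\begin{thm}\label{t:low}
For every $d\ge2$ there is $c_d>0$ such that, for all $x\ge1$ with fractional part $\delta\in(0,1)$,
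$$
W_d(x)\ge c_d\,x^{d-1}\min\left(\delta,\sqrt{(1-\delta)/x}\right).
$$
\end{thm}

\begin{pf}
Take a packing of $\Omega=[0,x]^d$, and put
$$
D=\sum_Q\one_Q-\one_\Omega,\qquad E=\int_{\R^d}|D|,
$$
where $Q$ runs over the unit cubes. Then $E$ is the waste. We may assume that $E\le x^d$, so there are at most $2x^d$ cubes. The facet hyperplanes of $\Omega$ cut its complement into $3^d-1$ bricks. Together with the cubes they form a family $\mathcal F$ with $D=\sum_{Q\in\mathcal F}\one_Q-1$ almost everywhere.

Let $e$ be the last coordinate vector, which we call vertical. We regard the floor of $\Omega$ as the upper facet of the brick below $\Omega$, and the ceiling as the lower facet of the brick above it. Put
$$
\theta=c_0\sqrt{(1-\delta)/x},
$$
where $c_0\le1/10$ is a small positive constant depending only on $d$. Implied constants below depend only on $d$, and not on $c_0$.

For a unit vector $\nu$ let
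$$
\chi(\nu)=\max\bigl(0,\ 1-\min(|\nu-e|,|\nu+e|)/\theta\bigr).
$$
This function is even and has Lipschitz constant $1/\theta$. Let $g:\R\to[0,1]$ have period $1$, with $g(t)=1-t/\delta$ on $[0,\delta]$ and $g(t)=(t-\delta)/(1-\delta)$ on $[\delta,1]$. For all real $t$ and all $s\ge0$,
\begin{gather}
g(0)=1,\qquad g(x)=0,\qquad g(t-s)\ge g(t)-\frac{s}{1-\delta},\label{e:g1}\\
g(t+s)\ge g(t)-\frac s\delta.\label{e:g2}
\end{gather}

Consider a generic vertical line. Each cube that it meets determines a \emph{lower end} and an \emph{upper end} on it. If the line meets $\Omega$, we also count its point on the floor as an upper end, and its point on the ceiling as a lower end. An end at height $t$, on a facet with outer normal $\nu$, has \emph{weight} $\chi(\nu)g(t)$. Let $G$ be the integral, over all vertical lines, of the total weight of the upper ends minus the total weight of the lower ends. We estimate $G$ in two ways.

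1) \emph{Grouping the ends by cubes.} The floor contributes $x^{d-1}$ to $G$, and the ceiling contributes $0$. A cube has at most one pair of opposite facets with $\chi>0$. If it has one, the upper facet is the translate of the lower facet $F$ by a unit normal $\nu$, and $1-\nu\cdot e=|\nu-e|^2/2\le\theta^2/2$. By periodicity and \eqref{e:g1}, the cube contributes
$$
\chi(\nu)(\nu\cdot e)\int_F\bigl(g(p_d+\nu\cdot e)-g(p_d)\bigr)\,dp\ \ge\ -\frac{\theta^2}{2(1-\delta)}.
$$
Therefore
\begin{equation}\label{e:G1}
G\ge(1-c_0^2)\,x^{d-1}.
\end{equation}

2) \emph{Matching the ends along lines.} On a generic vertical line, let $a_1\le\dots\le a_m$ be the heights of the lower ends, and $b_1\le\dots\le b_m$ those of the upper ends. Break ties by a fixed ordering of $\mathcal F$, and match the $i$th upper end with the $i$th lower end. At almost every height $t$,
$$
D=\#\{i:a_i<t\}-\#\{i:b_i<t\}.
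$$
Since $D\le0$, we have $a_i\ge b_i$ for all $i$, and $\sum_i|a_i-b_i|$ is the integral of $|D|$ along the line.

Let $\nu,\nu'$ be the outer normals at the upper and the lower end of a matched pair. Call $\max(0,\chi(\nu)-\chi(\nu'))$ the \emph{loss} of the pair; it is at most $1$. By \eqref{e:g2}, the difference $\chi(\nu)g(b_i)-\chi(\nu')g(a_i)$ is at most the loss plus $|a_i-b_i|/\delta$. Let $S$ be the total loss, integrated over all lines. Then
\begin{equation}\label{e:G2}
G\le S+E/\delta .
\end{equation}

3) \emph{Estimating the loss.} We show that
\begin{equation}\label{e:S}
S=O(E/\theta+\theta^2x^d).
\end{equation}
With Section~\ref{s:cov} in mind, we do not use here that the cubes form a packing.

Pairs with $|a_i-b_i|>\theta$ contribute at most $E/\theta$. Assign every other pair to a cell $\Gamma=z+[-1,1]^d$, $z\in2\mathbb{Z}^d$, containing its upper end. Only $O(x^d)$ cells occur. Let $E_\Gamma$ be the integral of $|D|$ over $z+[-2-\sqrt d,2+\sqrt d]^d$. Then $\sum_\Gamma E_\Gamma=O(E)$, so it suffices to show that $\Gamma$ contributes $O(E_\Gamma/\theta+\theta^2)$.

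Let $N'$ be the number of cubes meeting $z+[-2,2]^d$. If $N'>2(4+2\sqrt d)^d$, then $E_\Gamma\ge N'/2$, and $\Gamma$ contributes $O(N')=O(E_\Gamma)$. Otherwise only $O(1)$ members of $\mathcal F$ meet $z+[-2,2]^d$, and Lemma~\ref{l:brick} applies to them after a translation. We take $c_0$ smaller than the constant $c$ of that lemma.

It is now enough to consider the pairs whose upper end $p$ lies on a given facet $F$ of a given member $Q$, and whose lower end $p+te$, $|t|\le\theta$, belongs to a given member $Q'$. We may assume that the outer normal $\nu$ of $F$ satisfies $|\nu-e|<\theta$, since otherwise there is no loss.

The points $p$ within distance $\theta^2$ of the relative boundary of the convex set $F\cap\Gamma$ contribute $O(\theta^2)$. For any other $p$, write $p+te=p'+t'\nu$ with $p'$ in the hyperplane of $F$. Then $|p'-p|\le\theta^2$ and $|t'|\le\theta$, so $p'$ lies in the relative interior of $F\cap\Gamma$. No such point $p'+t'\nu$ is a lower end of $Q$, so $Q'\ne Q$. Moreover $p'$ belongs to the set $A$ of Lemma~\ref{l:brick}. This set is convex and has bounded diameter, so its $\theta^2$-neighbourhood in the hyperplane has area at most $|A|+O(\theta^2)$. The lines carrying the remaining pairs thus have measure at most $|A|+O(\theta^2)$. With $\rho=\rho(\nu,Q')$, the lemma gives $\rho|A|=O(E_\Gamma)$.

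If $\rho\ge\theta$, then $|A|=O(E_\Gamma/\theta)$ and we are done. If $\rho<\theta$, let $F'$ be the facet of $Q'$ whose outer normal $\nu'$ satisfies $|\nu+\nu'|=\rho$. A pair with lower end on $F'$ has loss at most $\rho/\theta$. So these pairs contribute at most
$$
(\rho/\theta)\bigl(|A|+O(\theta^2)\bigr)=O(E_\Gamma/\theta+\theta^2).
$$
A facet opposite to $F'$ faces upwards and carries no lower ends. Any other facet $F''$ of $Q'$ is parallel to the vector $\nu'$. The lower ends in question on $F''$ lie in a set of bounded diameter, within distance $\theta$ of the hyperplane of $F$. As $|\nu\cdot\nu'|\ge1/2$, they occupy an area $O(\theta)$ of $F''$. Since $|\nu'+e|\le2\theta$, vertical projection multiplies areas on $F''$ by at most $2\theta$. These pairs therefore contribute $O(\theta^2)$, and \eqref{e:S} is proved.

Since $\theta^2x^d\le c_0^2x^{d-1}$, it follows from \eqref{e:G1}, \eqref{e:G2} and \eqref{e:S} that
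$$
x^{d-1}\le E/\delta+O(E/\theta)+O(c_0^2x^{d-1}).
$$
For small enough $c_0$ the last term is at most $x^{d-1}/2$, and the theorem follows. \qed
\end{pf}

The parallel packing gives $W_d(x)\le x^d-\lfloor x\rfloor^d\le d\delta x^{d-1}$. With Theorems~\ref{t:up} and~\ref{t:low}, this proves the first half of \eqref{e:main}.

\section{Covering Waste Problem}\label{s:cov}

The same arguments apply to coverings. Types 1 and 2 are unchanged, and in the Type 3 shape the parallelogram $R^+$ is replaced by $R^-$.

\begin{thm}\label{t:cov}
There are positive constants $C_d,c_d$ such that the following holds for all $x\ge1$, where $\delta$ is the fractional part of $x$.
\begin{enumerate}[(i)]
\item If $d\ge3$, then $W'_d(x)\le C_dx^{d-3/2}$.
\item If $d\ge2$ and $\delta>0$, then $W'_d(x)\ge c_d\,x^{d-1}\min\bigl(1-\delta,\sqrt{(1-\delta)/x}\bigr)$.
\end{enumerate}
\end{thm}

\begin{pf}
(i) We make two changes in the proof of Theorem~\ref{t:up}. In 1), let $H_t$ be the maximum of $H$ on $[t,t+1]$. The layer is then contained in the right prism of thickness $1$ over $R^-(H_t)$, whose volume exceeds that of the layer by at most $3X\ell^{-1/2}$. The covering half of Lemma~\ref{l:par} gives $W'(T_3)=O(\ell^{3/2})$. In 2), replace $X+\tan\theta$ by $X-\tan\theta$ in the second cutting plane. The two bars keep the stated form.

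The rest of that proof, including its part (ii), uses only subadditivity, products with intervals of integer length, and the boundedness of the waste for regions of bounded diameter. All three hold for $W'$.

(ii) Take a covering of $\Omega$, and define $D$, $E$, $\theta$ and $\chi$ as in the proof of Theorem~\ref{t:low}. Now $D\ge0$, and $E$ is the number of cubes minus $x^d$. Again we may assume that $E\le x^d$. This time let $g$ have period $1$, with
$$
g(t)=0\quad(0<t\le\delta),\qquad g(t)=\frac{t-\delta}{1-\delta}\quad(\delta\le t\le1).
$$
The function $g(t)-t/(1-\delta)$ is non-increasing, since the jumps of $g$ are downward. So \eqref{e:g1} holds, and with it \eqref{e:G1}.

In 2), the inequality $D\ge0$ gives $a_i\le b_i$, and $\sum_i|a_i-b_i|$ is still the integral of $|D|$ along the line. We can therefore use \eqref{e:g1} in place of \eqref{e:g2}, and obtain $G\le S+E/(1-\delta)$. The proof of \eqref{e:S} is unchanged. Hence
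$$
x^{d-1}\le E/(1-\delta)+O(E/\theta)+O(c_0^2x^{d-1}),
$$
which gives (ii) for small enough $c_0$. \qed
\end{pf}

This proves the second half of \eqref{e:main}. The lower bound does not deteriorate as $\delta\to0$, so we also obtain the order of magnitude in the higher-dimensional form of Soifer's problem \cite{Soi}.

\begin{cor}
Let $d\ge3$. For a positive integer $n$, the least number of unit cubes that cover some cube of side length greater than $n$ is $n^d+\Theta(n^{d-3/2})$.
\end{cor}

\begin{pf}
For the upper bound, let $x$ decrease to $n$ in Theorem~\ref{t:cov}(i). Conversely, a cube of side length greater than $n$ contains one of side length $n+\delta$ with $0<\delta\le1/2$, and Theorem~\ref{t:cov}(ii) applies to the latter. \qed
\end{pf}

\begin{rmk}
Our upper and lower bounds no longer match when $\delta$ tends to $1$ with $x$. The exact dependence on $1-\delta$ in that range is not determined here.
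\end{rmk}

\end{document}
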